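\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\by}[1]{\xrightarrow{\,#1\,}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
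\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Lifting all Kummer automorphisms]{Every Kummer automorphism lifts to the blow-up of $\PP^3$ along six points and fifteen lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blow-up $X$ of $\PP^3$ along six very general points and the fifteen lines joining them has a unique anticanonical divisor, a Jacobian Kummer surface $S$. We prove that every automorphism of $S$ is the restriction of a pseudo-automorphism of $X$. This completes the lifting results of He--Yang and of He, and disproves a conjecture of He. We also show that the pseudo-automorphisms inducing the identity on $S$ form a group that is not finitely generated.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{pseudo-automorphism} of a smooth complex projective variety is a birational self-map that is an isomorphism in codimension one. If the anticanonical system of a threefold consists of a single K3 surface, every pseudo-automorphism induces an automorphism of that surface, and one can ask which automorphisms arise.

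Let $x_1,\dots,x_6\in\PP^3$ be in linearly general position, and let $X$ be obtained by blowing up these points and then the fifteen lines joining them. The strict transform $S$ of the Weddle quartic of the six points is an anticanonical divisor of $X$ and a Jacobian Kummer surface. \emph{Throughout, we assume that $S$ has Picard number $17$.} This holds for very general points \cite{HY}. The surface $S$ is the only member of $|-K_X|$, so restriction defines a homomorphism
\[u:\PsAut(X)\to\Aut(S).\]

Generators of $\Aut(S)$ are known from the work of Keum \cite{Keum} and Kond\=o \cite{Kondo}. He and Yang \cite{HY} lifted $120$ of Keum's automorphisms to $X$. He \cite{He} then lifted $45$ involutions of Hutchinson--G\"opel type. He also identified the group $G$ generated by these $165$ automorphisms as the common stabilizer of the class $K_X|_S$ and of the twisted cubic $R\subset S$ through the six points. In \cite[Conjecture 1.5]{He} it is conjectured that every pseudo-automorphism preserves $R$, and that $\PsAut(X)=G$.

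We determine the image of $u$.

\begin{theorem}\label{main1}
The homomorphism $u$ is surjective: every automorphism of $S$ is the restriction of a pseudo-automorphism of $X$.
\end{theorem}

The orbit of $R$ under $\Aut(S)$ is infinite (see \eqref{orbit}). So $G$ has infinite index in the image of $u$, and the conjecture is false. The lifts are also far from unique.

\begin{theorem}\label{main2}
The kernel of $u$ maps onto a free abelian group of infinite rank. In particular it is not finitely generated. It also contains a non-abelian free group.
\end{theorem}

These theorems contradict two assertions in \cite{He}: that $u$ is injective, and that an automorphism which lifts must fix $K_X|_S$. Remark \ref{geiser} explains the discrepancy, which does not affect the construction of the $165$ lifts. We do not decide whether $\PsAut(X)$ itself is finitely generated.

The new lifts come from pencils of K3 surfaces having $S$ as a member. An automorphism of the generic fibre of such a pencil specializes to an automorphism of $S$, and the specialization is computed by the elementary modifications of Burns and Rapoport \cite{BR}. For the behaviour of automorphisms of K3 surfaces in families, see \cite{Oguiso,LM,Mat}. We record the modifications by a variant of the numbers game \cite{Mozes}, with moves suggested by those of Brink and Howlett \cite{BH}. We then combine ten such pencils with elementary transformations of $\PP^1$-bundles. Pseudo-automorphisms that fix a hypersurface pointwise were constructed earlier, for cubics, by Blanc \cite{Blanc}.

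Structure of this paper: Section 2 fixes notation for $S$ and recalls Kond\=o's generators. Section 3 sets up the comparison of birational models of $X$. Section 4 constructs the pencils and their automorphisms. Sections 5 and 6 prove Theorems \ref{main1} and \ref{main2}.

\section{Kummer surfaces}
The facts in this section can be found in \cite{Hudson,DO,Keum,Kondo,HY}.

\subsection{Nodes and tropes}
Let $Y$ be the blow-up of $\PP^3$ at the six points, with hyperplane class $H$ and exceptional divisors $E_a$. Let $\ell_{ab}$ and $R$ be the strict transforms of the lines and of the twisted cubic. These sixteen curves are disjoint and have normal bundle $\cO(-1)^{\oplus2}$.

The class $L=2H-\sum E_a$ defines a morphism $Y\to\PP^3$ of degree two, branched along a Kummer quartic $\bar S$. It contracts the sixteen curves to the nodes of $\bar S$. Its ramification divisor is $S\in|2L|=|-K_Y|$, and $S\to\bar S$ is the minimal resolution. The covering involution $\iota$ is the \emph{Geiser involution}. It is a pseudo-automorphism of $Y$, regular off the sixteen curves, with $\iota^*H=7H-4\sum E_a$. It exchanges $E_a$ with the quadric cone that has vertex $x_a$ and contains the other five points.

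We label curves by subsets of $\{1,\dots,6\}$ modulo complement. The labels form a group $(\Z/2\Z)^5$ under symmetric difference, and $0$ denotes the empty set. The sixteen \emph{nodes} $N_\alpha$ have odd labels and the sixteen \emph{tropes} $T_\beta$ have even labels:
\[R=N_{123},\qquad \ell_{ab}=N_{123+ab},\qquad E_a\cap S=T_{123+a},\]
and $T_{123+abc}$ is the line where the plane $x_ax_bx_c$ meets the plane through the other three points. Our quartic is dual to the one used in \cite{He}, so nodes and tropes are interchanged relative to that paper.

The nodes are disjoint $(-2)$-curves, and so are the tropes. We have $N_\alpha\cdot T_\beta=1$ if $\alpha+\beta$ is the class of a singleton, and $N_\alpha\cdot T_\beta=0$ otherwise. These $32$ curves generate $\NS(S)$. The hyperplane classes $\Lambda=L|_S$ of $\bar S$ and $\Lambda^\vee=3\Lambda-\sum N_\alpha$ of its dual satisfy
\begin{equation}\label{rel}
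\Lambda=2T_\beta+\sum_{a=1}^6N_{\beta+a},\qquad
\Lambda^\vee=2N_\alpha+\sum_{a=1}^6T_{\alpha+a}.
\end{equation}
Both have square $4$, their sum is ample, and
\[\Lambda\cdot\Lambda^\vee=12,\qquad \Lambda\cdot N_\alpha=\Lambda^\vee\cdot T_\beta=0,\qquad \Lambda\cdot T_\beta=\Lambda^\vee\cdot N_\alpha=2.\]
In particular every curve on $S$ has even $\Lambda$-degree. Also $(-K_X|_S)\cdot\Lambda^\vee=-6$, which shows that $|-K_X|=\{S\}$.

\subsection{The generators}\label{gens}
The transcendental lattice of $S$ has rank $5$, so every automorphism acts on it by $\pm1$. The group $\Aut(S)$ acts faithfully on $\NS(S)$. We always let maps act on classes by push-forward.

\subsubsection{Translations and switches}
For each label $\gamma$ there is an automorphism $t_\gamma$ that adds $\gamma$ to the labels of the $32$ curves. For even $\gamma$ it is a \emph{translation}, and is induced by a projective transformation preserving $\bar S$. For odd $\gamma$ it is a \emph{switch}, and exchanges $\Lambda$ with $\Lambda^\vee$. The six switches $t_1,\dots,t_6$ generate all the $t_\gamma$. The switch $t_a$ is the covering involution of the projection of the Weddle quartic from $x_a$.

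\subsubsection{Projections and correlations}
Put $r_\alpha=\Lambda-2N_\alpha$ for odd $\alpha$, and $r_\alpha=\Lambda^\vee-2T_\alpha$ for even $\alpha$. The reflection
\[p_\alpha(x)=x+\tfrac12(x\cdot r_\alpha)\,r_\alpha\]
is induced by an involution of $S$, called a \emph{projection} for odd $\alpha$ and a \emph{correlation} for even $\alpha$. Each $p_\alpha$ fixes at least one node, and $t_\gamma p_\alpha t_\gamma=p_{\alpha+\gamma}$. We set
\[\Phi=\langle p_\alpha\rangle,\qquad \Psi=\langle p_\alpha,t_\gamma\rangle,\]
where $\alpha$ and $\gamma$ run over all $32$ labels.

\subsubsection{Hutchinson--G\"opel involutions and Keum's automorphisms}\label{cremona}
Each of these automorphisms $\varphi$ comes with a set $W$ of nodes, which is a G\"opel tetrad or a Weber hexad respectively. Put $N_W=\sum_{\alpha\in W}N_\alpha$. There is a permutation $\alpha\mapsto\alpha'$ of the odd labels such that $\varphi(N_\alpha)=N_{\alpha'}$ for $\alpha\notin W$, while for $\alpha\in W$
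\begin{equation}\label{HGK}
\begin{aligned}
\varphi^{-1}\Lambda&=3\Lambda-2N_W,&\varphi^{-1}N_{\alpha'}&=\Lambda-N_W+N_\alpha&&\text{if }|W|=4,\\
\varphi^{-1}\Lambda&=7\Lambda-4N_W,&\varphi^{-1}N_{\alpha'}&=2\Lambda-N_W-N_\alpha&&\text{if }|W|=6.
\end{aligned}
\end{equation}

\begin{theorem}[Kond\=o \cite{Kondo}]\label{kondo}
The group $\Aut(S)$ is generated by $\Psi$, the $60$ Hutchinson--G\"opel involutions and the $192$ automorphisms of Keum.
\end{theorem}

\section{Birational models of the threefold}
\subsection{Blowing up curves on the anticanonical surface}
By a \emph{cycle} we mean an effective divisor on $S$ whose components are $(-2)$-curves. When we blow up a $(-2)$-curve $\Gamma\subset S$ in $Y$, the strict transform of $S$ is isomorphic to $S$ and is again anticanonical. We can therefore blow up $\Gamma\subset S$ repeatedly. Let $E_{\Gamma,k}$, for $k\ge1$, be the divisorial valuation of $\C(Y)$ given by the $k$-th exceptional divisor. For a cycle $A$ put
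\[\cD(A)=\{\text{prime divisors of }Y\}\cup\{E_{\Gamma,k}: 1\le k\le\mult_\Gamma A\}.\]
This is the set of prime divisors of the threefold obtained by blowing up the components of $A$, with multiplicity and in any order. The set of prime divisors of $X$ is $\cD_X=\cD(\sum_{\alpha\ne123}N_\alpha)$.

\begin{defi}
Let $\cD,\cD'$ be sets of divisorial valuations of $\C(Y)$, and let $\varphi\in\Aut(S)$. We write $\cD\by{\varphi}\cD'$ if there is a birational self-map $g$ of $Y$ with $g(S)=S$, $g|_S=\varphi$ and $g(\cD)=\cD'$. When $\varphi=\id$ we write $\cD\approx\cD'$.
\end{defi}

These arrows can be composed and inverted. A birational self-map of $X$ is a pseudo-automorphism exactly when it permutes the prime divisors of $X$. Hence $\varphi$ lies in the image of $u$ if and only if $\cD_X\by{\varphi}\cD_X$.

\begin{remark}\label{geiser}
Let $\widehat X$ be the blow-up of $Y$ along all sixteen curves $N_\alpha$, and let $\widehat\PP$ be the blow-up of $\PP^3$ at the nodes of $\bar S$. Then $\widehat X\to\widehat\PP$ is the double cover branched along $S$, and $E_{N_\alpha,1}$ is the preimage of the exceptional plane $F_\alpha$. So $\iota$ fixes every $E_{N_\alpha,1}$, and it is a non-trivial element of $\ker u$.

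The cone $\iota(E_a)$ cuts out on $S\subset X$ the divisor $(E_a\cap S)+R$. Thus a pseudo-automorphism need not commute with restriction of divisors to $S$ when it has curves of indeterminacy in $S$. This commutation is what the proof of \cite[Proposition 3.1]{He} assumes. It is also what one would need to deduce that $K_X|_S$ is preserved.
\end{remark}

\subsection{Flops}
For a $(-2)$-curve $\Gamma$ let $s_\Gamma(x)=x+(x\cdot\Gamma)\Gamma$.

\begin{lemma}\label{flop}
Let $V$ be a smooth complex threefold containing $S$. Let $\Gamma\subset S$ be a $(-2)$-curve with $S\cdot\Gamma=0$ that does not move in $V$. Then the flop $V\dashrightarrow V^+$ of $\Gamma$ exists in the analytic category, $V^+$ is smooth, and the flop embeds $S$ in $V^+$. Moreover:
\begin{enumerate}
\item if a line bundle restricts to $x\in\NS(S)$, its transform restricts to $s_\Gamma(x)$;
\item for every $(-2)$-curve $\Gamma'\subset S$ and every $k\ge1$, the flop identifies the $k$-th exceptional divisors over $\Gamma'\subset S\subset V$ and over $\Gamma'\subset S\subset V^+$.
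\end{enumerate}
\end{lemma}
\begin{proof}
The normal bundle of $\Gamma$ is an extension of $\cO$ by $\cO(-2)$. The existence of the flop and (1) are standard; see \cite[\S7]{BR} and \cite[\S\S5--6]{Reid}.

For (2) we recall Reid's construction. The exceptional divisor of $\Bl_\Gamma V$ is $\mathbb F_0$ or $\mathbb F_2$, and $S$ meets it in a section of square $2$. In the first case $\Bl_\Gamma V=\Bl_\Gamma V^+$. In the second case these two threefolds are isomorphic away from the negative sections of their exceptional divisors, and the negative section is disjoint from any section of square $2$. In both cases the two blow-ups are isomorphic near $S$, which gives (2).
\end{proof}

\section{Pencils of K3 surfaces}
\subsection{Ten pencils}
Let $J$ be the set of the ten labels $abc$. The nodes whose labels are not in $J$ are $N_1,\dots,N_6$, the sides of the triangles $x_1x_2x_3$ and $x_4x_5x_6$. Put $N_J=\sum_{j\in J}N_j$. By \eqref{rel} we have $r_0=2\Lambda-N_J$. For $j\in J$ define
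\[C_j=p_0(N_j)\sim N_j+r_0,\qquad Z_j=C_j+N_J-N_j\sim2\Lambda.\]
Then $C_j$ is a $(-2)$-curve disjoint from $N_j,N_1,\dots,N_6$, and $Z_j$ is a reduced cycle.

The automorphism $\theta=p_1p_2$ fixes every node other than $N_1$ and $N_2$. From $r_1\cdot r_2=4$ and $C_j\cdot r_1=C_j\cdot r_2=8$ we get
\begin{equation}\label{orbit}
\theta^m(C_j)\cdot r_1=8-32m\qquad(m\in\Z).
\end{equation}
So for each $j$ the curves $\theta^m(C_j)$ are pairwise distinct.

Since $H^1(Y,\cO_Y)=0$, some $S_j\in|-K_Y|$ cuts out $Z_j$ on $S$. Fix a rational function $\tau_j$ on $Y$ with divisor $S-S_j$. Let $\cX_j$ be obtained from $Y$ by blowing up the nine nodes in $Z_j$ and then $C_j$. Each blow-up removes one component from $S\cap S_j$. Hence $\tau_j$ becomes a morphism
\[\tau_j:\cX_j\to\PP^1\]
whose fibres are anticanonical and whose fibre over $0$ is $S$. The set of prime divisors of $\cX_j$ is $\cD(Z_j)$. Over a small disc $\Delta$ around $0$ the fibres $\cX_{j,s}$ are K3 surfaces, and we identify their cohomology with that of $S$.

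\begin{lemma}\label{lattice}
The image of $\Pic(\cX_j)$ in $\NS(S)$ has finite index in $M_j=n_j^\perp$, where
\[n_j=2N_j\pm N_1\pm\dots\pm N_6\]
for suitable signs. For all but countably many $s\in\Delta$ we have $\NS(\cX_{j,s})=M_j$.
\end{lemma}
\begin{proof}
The image is spanned by $\Pic(Y)|_S$ and the components of $Z_j$. A class orthogonal to $\Lambda$ and to the nine nodes in $Z_j$ is a rational combination of $N_j,N_1,\dots,N_6$, and it is then orthogonal to $C_j$. It is orthogonal to $\Pic(Y)|_S$ exactly when it is numerically trivial on $Y$. The six sides of the two triangles are numerically independent on $Y$. Up to symmetry, the unique relation with $N_j$ is one of
\begin{align*}
2R&\equiv\ell_{12}+\ell_{13}+\ell_{23}+\ell_{45}+\ell_{46}+\ell_{56},\\
2\ell_{14}&\equiv\ell_{12}+\ell_{13}-\ell_{23}+\ell_{45}+\ell_{46}-\ell_{56}.
\end{align*}
This proves the first statement.

For $s$ outside a countable set, $\NS(\cX_{j,s})$ consists of the classes that are algebraic on every fibre over $\Delta$. They form a primitive sublattice of $\NS(S)$ containing $M_j$. If it were all of $\NS(S)$, the $(-2)$-curve $N_1$ would deform to the nearby fibres. This is impossible: $N_1$ is disjoint from $Z_j$, so its normal bundle in $\cX_j$ is $\cO(-1)^{\oplus2}$.
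\end{proof}

\subsection{Moves}
\begin{defi}
A \emph{state} is a pair $(n,c)$ of classes in $\NS(S)$. If $\Gamma$ is a $(-2)$-curve with $n\cdot\Gamma\neq0$, the \emph{move at $\Gamma$} replaces $(n,c)$ by $(s_\Gamma n,s_\Gamma c)$. Two states are \emph{equivalent} if they are joined by a sequence of moves.
\end{defi}

Moves are reversible. Let $\mathfrak c_j$ be the equivalence class of $(n_j,C_j)$. Moves at the seven nodes in $n_j$ change the signs of their coefficients. So $\mathfrak c_j$ contains $(\pm2N_j\pm N_1\pm\dots\pm N_6,C_j)$ for every choice of signs. By linearity, $(n,c)\in\mathfrak c_j$ then implies $(-n,c)\in\mathfrak c_j$.

An isometry of $\NS(S)$ that preserves the ample cone permutes the $(-2)$-curves, so it permutes the equivalence classes of states.

\begin{prop}\label{game}
The group $\Psi$ preserves $\mathfrak c_j$ for every $j\in J$.
\end{prop}
\begin{proof}
The symmetric group $\mathcal S_6$ acts on the labels, and hence on $\NS(S)$ by isometries fixing the ample class $\Lambda+\Lambda^\vee$. It normalizes $\Psi$ and permutes the classes $\mathfrak c_j$ as it permutes $J$. So we may take $j=123$. The stabilizer of this label in $\mathcal S_6$ is transitive on $\{1,\dots,6\}$, and $\Psi$ is generated by $p_0,t_1,\dots,t_6$. It therefore suffices to treat $p_0$ and $t_1$.

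Write $C=C_{123}$. We have $C\cdot N_i=2$ for $i\in J\setminus\{123\}$, and $C\cdot T_0=4$. Also $C\cdot T_{ab}=R\cdot T_{ab}$, which is $1$ if $\{a,b\}$ lies in $\{1,2,3\}$ or in $\{4,5,6\}$, and is $0$ otherwise. Put
\[\nu=N_1+N_2-N_3-N_4-N_5-N_6.\]

\emph{The correlation $p_0$.} Let $T=T_{13}$. The curves $R,T,C$ form a chain orthogonal to $\nu$. The moves at $T,R,C,T$, in this order, give
\begin{align*}
(2R+\nu,\ C)&\mapsto(2R+2T+\nu,\ T+C)\mapsto(2T+\nu,\ R+T+C)\\
&\mapsto(2T+2C+\nu,\ R+T)\mapsto(2C+\nu,\ R).
\end{align*}
The last state is the image of the first under $p_0$. So $p_0$ preserves $\mathfrak c_{123}$.

\emph{The switch $t_1$.} The class $2C+\nu$ has degree $-2$ on each of $T_{34},T_{35},T_{36}$. These curves are disjoint from $R$, and the moves at them lead to the state
\begin{equation}\label{nprime}
(n',R),\qquad n'=2C+\nu-2(T_{34}+T_{35}+T_{36}).
\end{equation}
Now $n'\cdot N_3=-4$ and $(n'-4N_3)\cdot T_{23}=-2$. The moves at $N_3$ and then at $T_{23}$ lead to $(n'',R+T_{23})$, where
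\[n''=2C+N_1+N_2-5N_3-N_4-N_5-N_6-2(T_{23}+T_{34}+T_{35}+T_{36}).\]
The degrees of $n''$ on all $32$ curves are as follows, with $k\ne l$ in $\{4,5,6\}$:
\[
\begin{array}{c|rrrrrrrr}
\alpha&1&2&3&k&123&12k&13k&1kl\\\hline
n''\cdot N_\alpha&-2&-4&2&0&-2&0&2&0\\
n''\cdot T_{\alpha+1}&2&4&-2&0&2&0&-2&0
\end{array}
\]
Hence $t_1n''=-n''$. Since $t_1$ exchanges $R$ and $T_{23}$, it sends $(n'',R+T_{23})$ to $(-n'',R+T_{23})$. Both states lie in $\mathfrak c_{123}$.
\end{proof}

\subsection{From moves to pseudo-automorphisms}
Let $E^j_{\Gamma,k}=E_{\Gamma,\,k+\mult_\Gamma Z_j}$. This is the $k$-th exceptional divisor over $\Gamma\subset S\subset\cX_j$.

\begin{prop}\label{realize}
Let $\varphi\in\Aut(S)$ act on the transcendental lattice by $\varepsilon=\pm1$. Suppose that moves at $\Gamma_1,\dots,\Gamma_m$ take $(n_j,C_j)$ to $(\varepsilon\varphi n_j,\varphi C_j)$, and put $w=s_{\Gamma_m}\cdots s_{\Gamma_1}$. Then $\cX_j$ has a pseudo-automorphism $h$ over $\PP^1$ that acts on $M_j$ as $w^{-1}\varphi$ and satisfies
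\begin{equation}\label{hprop}
h|_S=\varphi,\qquad h(E_{C_j,1})=E_{C_j,1},\qquad h(E^j_{\Gamma,k})=E^j_{\varphi\Gamma,k}
\end{equation}
for all $(-2)$-curves $\Gamma$ and all $k\geq1$.
\end{prop}
\begin{proof}
We drop the index $j$. Put $w_i=s_{\Gamma_i}\cdots s_{\Gamma_1}$, and regard $\eta=w^{-1}\varphi$ as an isometry of $H^2(S,\Z)$. Then $\eta n=\varepsilon n$ and $\eta C=C$.

\underline{Step 1.} \emph{The isometry $\eta$ comes from the generic fibre.} It preserves $M$ and acts by $\varepsilon$ on the orthogonal complement of $M$ in $H^2(S,\Z)$. By Lemma \ref{lattice}, it is a Hodge isometry of a very general fibre $\cX_s$. It preserves the positive cone.

A $(-2)$-class in $M$ is effective on $\cX_s$ if and only if it is effective on $S$, as one sees by intersecting with an ample class of $\cX$. The reflection $s_{\Gamma_i}$ permutes the effective $(-2)$-classes of $S$ other than $\Gamma_i$, and $\Gamma_i\notin w_{i-1}M$ by the definition of a move. So $w$ sends effective $(-2)$-classes in $M$ to effective classes, and it sends their negatives to non-effective classes. The same holds for $\varphi$. Hence $\eta$ preserves the effective $(-2)$-classes of $\cX_s$. By the Torelli theorem, $\eta$ is induced by a unique automorphism of $\cX_s$.

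Choose a countable field $k\subset\C$ over which $\cX\to\PP^1$ and generators of $\Pic(\cX)$ are defined, and take $s$ transcendental over $k$. The conjugates of our automorphism under $\Aut(\C/k(s))$ have the same action on $\NS(\cX_s)$, and they all multiply the $2$-form by $\varepsilon$. So they coincide, and the automorphism is defined over $k(s)$. It thus gives an automorphism of the generic fibre, that is, a birational self-map $h$ of $\cX$ over $\PP^1$.

Since $\cX$ is smooth and $K_{\cX}$ is trivial over $\PP^1$, the map $h$ is an isomorphism in codimension one \cite[Theorem 3.52]{KM}. The divisor $E_{C,1}$ cuts out on the generic fibre the $(-2)$-curve of class $C$. So $h$ preserves it.

\underline{Step 2.} \emph{The moves are realized by flops.} Let $V_0\to\Delta$ be the restriction of $\cX$. We construct smooth proper families $V_i\to\Delta$ with central fibre $S$ by flopping $\Gamma_i$ in $V_{i-1}$. Suppose $V_{i-1}$ has been constructed. By Lemmas \ref{flop}(1) and \ref{lattice}, the algebraic classes of its very general fibre specialize into $w_{i-1}M$. Since $\Gamma_i\notin w_{i-1}M$, the curve $\Gamma_i$ does not move, and Lemma \ref{flop} applies. Let $\chi:V_0\dashrightarrow V_m$ be the composite of the flops.

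\underline{Step 3.} \emph{The map $\chi h$ is an isomorphism.} Take an ample line bundle on $\cX$, with class $a\in M$. Its transform under $\chi h$ restricts on $S\subset V_m$ to $w\eta a=\varphi a$, which is ample. So, after shrinking $\Delta$, the map $\chi h:V_0\dashrightarrow V_m$ is an isomorphism in codimension one that identifies two relatively ample line bundles. It is therefore an isomorphism.

Its restriction to $S$ is $h|_S$, and this acts on $M$ as $w\eta=\varphi$. Hence $\varphi^{-1}h|_S$ acts on $\NS(S)$ either trivially or as the reflection in $n$. That reflection is not integral: $n^2=-20$ and $n\cdot N_1=\pm2$, so it sends $N_1$ to $N_1\pm n/5$, which has non-integral degree on $N_1$. Thus $h|_S=\varphi$.

Finally, the isomorphism $\chi h$ carries the $k$-th exceptional divisor over $\Gamma$ to the $k$-th exceptional divisor over $\varphi\Gamma$. Lemma \ref{flop}(2) now gives the last equality in \eqref{hprop}.
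\end{proof}

For a cycle $A$ define
\[\cM_j(A)=\cD(Z_j+A)\setminus\{E_{C_j,1}\}.\]
This set consists of the prime divisors of $\cX_j$ other than $E_{C_j,1}$, together with the $E^j_{\Gamma,k}$ for $k\le\mult_\Gamma A$. We have
\begin{equation}\label{MD}
\cM_j(A)=\cD(N_J-N_j+A)\quad\text{if $C_j$ is not a component of $A$.}
\end{equation}
In particular
\begin{equation}\label{DX}
\cD_X=\cM_{123}(N_1+\dots+N_6).
\end{equation}
Propositions \ref{game} and \ref{realize} give at once:

\begin{cor}\label{flex}
For $j\in J$, $\varphi\in\Psi$ and any cycle $A$, we have $\cM_j(A)\by{\varphi}\cM_j(\varphi A)$. The arrow is realized by a map that preserves the function $\tau_j$.
\end{cor}

For example, $p_0$ fixes $N_1,\dots,N_6$, so it lifts to $X$ by \eqref{DX}. It exchanges $R$ with $C_{123}$, and so it moves the class $K_X|_S=N_1+\dots+N_6-C_{123}$.

\section{Lifting the generators}
\subsection{Projections and correlations}
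By passing from one pencil to another, we can move the components of $A$ separately.

\begin{lemma}\label{exchange}
For $i,j\in J$, $\varphi\in\Psi$ and any cycle $A$,
\[\cM_i(\varphi N_i+A)\approx\cM_j(\varphi N_j+A).\]
\end{lemma}
\begin{proof}
Replacing $\varphi$ by $\varphi\theta^m$ changes neither $\varphi N_i$ nor $\varphi N_j$. By \eqref{orbit}, we may therefore assume that neither $C_i$ nor $C_j$ is a component of $A'=\varphi^{-1}A$. Corollary \ref{flex} and \eqref{MD} then give
\[\cM_i(\varphi N_i+A)\by{\varphi^{-1}}\cM_i(N_i+A')=\cM_j(N_j+A')\by{\varphi}\cM_j(\varphi N_j+A).\qedhere\]
\end{proof}

From now on write $\cM=\cM_{123}$.

\begin{lemma}\label{pair}
For $\varphi,\psi\in\Psi$, odd labels $\alpha,\beta$, an even label $\gamma$ and any cycle $A$,
\[\cM(\varphi N_\alpha+\psi N_\beta+A)\approx\cM(\varphi N_{\alpha+\gamma}+\psi N_{\beta+\gamma}+A).\]
\end{lemma}
\begin{proof}
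The labels $ab$ with $a\le3<b$ generate the group of even labels, so we may assume that $\gamma$ is one of them. Put $i=123$ and $j=i+\gamma\in J$. Apply Lemma \ref{exchange} first with $\varphi t_{\alpha+i}$, and then with $\psi t_{\beta+j}$:
\begin{align*}
\cM_i(\varphi N_\alpha+\psi N_\beta+A)&\approx\cM_j(\varphi N_{\alpha+\gamma}+\psi N_\beta+A)\\
&\approx\cM_i(\varphi N_{\alpha+\gamma}+\psi N_{\beta+\gamma}+A).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{independent}
For any $\varphi_1,\dots,\varphi_6\in\Phi$,
\[\cD_X\approx\cM(\varphi_1N_1+\dots+\varphi_6N_6).\]
In particular, every element of $\Phi$ lifts to $X$.
\end{prop}
\begin{proof}
Let $p$ be one of the generators $p_\delta$ of $\Phi$, and let $N_\alpha$ be a node. Choose an even label $\gamma$ such that $p$ fixes $N_{\alpha+\gamma}$. Two applications of Lemma \ref{pair} give
\begin{align*}
\cM(\varphi pN_\alpha+\psi N_\beta+A)&\approx\cM(\varphi pN_{\alpha+\gamma}+\psi N_{\beta+\gamma}+A)\\
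&=\cM(\varphi N_{\alpha+\gamma}+\psi N_{\beta+\gamma}+A)\approx\cM(\varphi N_\alpha+\psi N_\beta+A).
\end{align*}
So we can shorten any one of the words $\varphi_k$ without changing the others. The first statement follows by induction and \eqref{DX}. For $\varphi\in\Phi$ we then have $\cD_X\by{\varphi}\cM(\sum_k\varphi N_k)\approx\cD_X$.
\end{proof}

\subsection{Switches and translations}
Fix $a\in\{1,\dots,6\}$ and put $\sigma=t_a$. Let $B$ be the blow-up of $\PP^2$ at the images of the five points $x_b$, $b\neq a$, under the projection from $x_a$.

Flopping the five lines $\ell_{ab}$ turns $Y$ into a $\PP^1$-bundle $P\to B$. Indeed, pull back the $\PP^1$-bundle $\Bl_{x_a}\PP^3\to\PP^2$ to $B$. Over each exceptional curve, the point $x_b$ defines a section. Blowing up these five sections gives the blow-up of $Y$ along the five lines, and completing the elementary transformations completes the flops.

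By Lemma \ref{flop}, $S$ lies in $P$, and the valuations $E_{\Gamma,k}$ can be computed on $P$. A fibre of $P$ has $L$-degree one, whereas curves on $S$ have even $\Lambda$-degree. So $S$ contains no fibre. Hence $\pi:S\to B$ is a finite double cover, and its involution is $\sigma$.

\begin{lemma}\label{conic}
Let $A$ and $D$ be cycles such that no component of $A+D$ is $\sigma$-invariant. Suppose that $D\sim\pi^*\Theta$ for a divisor $\Theta$ on $B$. Then $\cD(A+D)\approx\cD(A+\sigma D)$.
\end{lemma}
\begin{proof}
Let $\cL=\cO_P(1)|_S$. Since $\cO_P(1)(-S)$ has degree $-1$ on the fibres, $P=\PP(\pi_*\cL)$, with $S$ embedded tautologically. For a divisor $F$ on $S$ put $P_F=\PP(\pi_*\cL(-F))$. It is canonically birational to $P$ over $B$, and it is unchanged if we add a pull-back from $B$ to $F$.

Let $\Gamma\ne\sigma\Gamma$ be a $(-2)$-curve. For this proof, let $E_{\Gamma,0}$ be the divisor of $P$ over $\pi(\Gamma)$, and put $E_{\Gamma,-k}=E_{\sigma\Gamma,k}$. Over the generic point of $\pi(\Gamma)$, the map $P_F\dashrightarrow P_{F+\Gamma}$ is the elementary transformation centred at $\Gamma\subset S$. Hence the divisor of $P_F$ over $\pi(\Gamma)$ is $E_{\Gamma,k}$, where $k=\mult_\Gamma F-\mult_{\sigma\Gamma}F$.

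Multiplication by a rational function on $S$ with divisor $D-\pi^*\Theta$ gives isomorphisms $P_{F+D}\to P_F$ for all $F$. They are induced by a single birational self-map $g$ of $P$ over $B$. They respect the tautological embeddings, so $g|_S=\id$. The map $g$ permutes the horizontal prime divisors, and it fixes each vertical prime divisor of $P$ that does not lie over a component of $\pi(D)$.

Let $\Gamma$ be a component of $A+D$. Let $e,e'$ be the multiplicities of $\Gamma,\sigma\Gamma$ in $A$, and let $d,d'$ be their multiplicities in $D$. Then $g(E_{\Gamma,k})=E_{\Gamma,k-d+d'}$. The members of $\cD(A+D)$ over $\pi(\Gamma)$ are the $E_{\Gamma,k}$ with $-e'-d'\le k\le e+d$. Their images are those with $-e'-d\le k\le e+d'$. These are exactly the members of $\cD(A+\sigma D)$ over $\pi(\Gamma)$.
\end{proof}

\begin{prop}\label{switch}
Every $t_\gamma$ lifts to $X$.
\end{prop}
\begin{proof}
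It suffices to lift $\sigma=t_a$. Choose a permutation $k\mapsto k'$ of $\{2,\dots,6\}$ without fixed points, and consider the cycle
\[D=p_1(N_1)+\sum_{k=2}^6p_{1k'}(N_k).\]
Its components have classes $N_1+2r_1$ and $N_k+r_{1k'}$. By \eqref{rel},
\[\sum_{k=1}^6N_k=\Lambda-2T_0,\qquad 2r_1=2\Lambda-4N_1,\qquad\sum_{k=2}^6r_{1k}=3\Lambda^\vee+4N_1+2T_0.\]
Adding these, we find
\[D\sim3(\Lambda+\Lambda^\vee)=\pi^*\pi_*(3\Lambda).\]

The components of $D$ have $\Lambda$-degree $8$, and those of $\sigma D$ have $\Lambda$-degree $18$ or $6$. So no component of $D$ is $\sigma$-invariant. No node is $\sigma$-invariant either. The curve $C_{123}$ has $\Lambda$-degree $8$, so it is not a component of $\sigma D$. Nor is it a component of $D$: it is orthogonal to $N_1,\dots,N_6$, whereas $(N_1+2r_1)\cdot N_1=6$ and $(N_k+r_{1k'})\cdot N_l=2$ for $l\notin\{1,k,k'\}$.

By \eqref{MD} and Lemma \ref{conic} with $A=N_J-R$, we get $\cM(D)\approx\cM(\sigma D)$. Together with Proposition \ref{independent} and Corollary \ref{flex}, this gives
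\[\cD_X\approx\cM(D)\approx\cM(\sigma D)\by{\sigma}\cM(D)\approx\cD_X.\qedhere\]
\end{proof}

\subsection{The remaining generators}
Up to translations, the next statement is due to He \cite{He} and He--Yang \cite{HY} for very general points. We give a different proof, using classical Cremona transformations of the space containing $\bar S$.

\begin{prop}\label{rest}
The Hutchinson--G\"opel involutions and Keum's automorphisms lift to $X$.
\end{prop}
\begin{proof}
Let $\varphi$ and $W$ be as in Section \ref{cremona}. No four nodes of $\bar S$ in $W$ are coplanar. Otherwise $\Lambda$ minus these four nodes would be effective, but it has degree $-4$ on the nef class $\varphi^{-1}\Lambda$.

Let $\kappa$ be a standard cubic Cremona involution centred at $W$ if $|W|=4$, and the Geiser involution of $W$ if $|W|=6$. It is a pseudo-automorphism of $\Bl_W\PP^3$. On $\PP^3$ it contracts surfaces $Q_\alpha$, $\alpha\in W$, and it is a local isomorphism off their union. Here $Q_\alpha$ is the plane through $W\setminus\{\alpha\}$ in the first case, and the quadric cone through $W$ with vertex $\alpha$ in the second.

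The surface $\kappa(\bar S)$ is birational to $S$, so it is not a plane. By \eqref{HGK}, the linear system of $\kappa$ therefore restricts to the whole three-dimensional system $|\varphi^{-1}\Lambda|$. After composing $\kappa$ with a projective transformation, we may assume that it preserves $\bar S$ and induces $\varphi$.

Again by \eqref{HGK}, the strict transform of $Q_\alpha$ in $\Bl_W\PP^3$ pulls back to a divisor on $S$ in the class of the $(-2)$-curve $\varphi^{-1}N_{\alpha'}$. This divisor must be that curve. So $Q_\alpha$ is contracted to the node $\alpha'$, and it contains no node outside $W$. Thus $\kappa$ is an isomorphism in codimension one from $\Bl_W\PP^3$ to $\Bl_{W'}\PP^3$, where $W'=\{\alpha':\alpha\in W\}$. At each node $\beta\notin W$ it is a local isomorphism sending $\beta$ to $\beta'$. Hence $\kappa$ is a pseudo-automorphism of $\widehat\PP$ that preserves $S$ and sends $F_\beta$ to $F_{\beta'}$.

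Choose translations $t,t'$ such that $t'\kappa t$ preserves $F_{123}$. Since $\Pic(\widehat\PP)$ is torsion-free, the double cover $\widehat X$ is determined by its branch divisor. So $t'\kappa t$ lifts to a pseudo-automorphism of $\widehat X$. The lift preserves $E_{R,1}$, and hence is a pseudo-automorphism of $X$. Therefore $t'\varphi t$ lifts to $X$, and so does $\varphi$ by Proposition \ref{switch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{independent}, \ref{switch} and \ref{rest}, the image of $u$ contains all the generators in Theorem \ref{kondo}.
\end{proof}

\section{The kernel of the restriction map}
Theorem \ref{main2} is the combination of the following two propositions.

\begin{prop}
The group $\ker u$ maps onto a free abelian group of infinite rank.
\end{prop}
\begin{proof}
Let $i=123$, let $j\in J\setminus\{i\}$, and put $A=2N_3+N_4+N_5+N_6$. Apply Lemma \ref{pair} to $N_1$ and $N_2$ with $\gamma=23$. With \eqref{MD}, this gives
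\[\cD_X\approx\cD:=\cM_i(N_i+A)=\cM_j(N_j+A).\]
So $\ker u$ is isomorphic to the group $I$ of birational self-maps of $Y$ that preserve $\cD$ and induce the identity on $S$.

For $g\in I$ put $\delta(g)=(g^*\tau_i/\tau_i)|_S\in\C(S)^*$. Since elements of $I$ act trivially on $S$, the map $\delta$ is a homomorphism. The image of $\dv\circ\,\delta$ is a subgroup of the group of divisors on $S$, so it is free abelian.

The automorphism $\theta$ fixes $N_i$, $N_j$ and $A$. By Corollary \ref{flex} there are maps $h_i,h_j$ that preserve $\cD$, restrict to $\theta$, and fix $\tau_i,\tau_j$ respectively. Then $g_m=h_i^{-m}h_j^m$ lies in $I$. The function $f=(\tau_i/\tau_j)|_S$ has divisor $Z_j-Z_i=C_j-C_i+N_i-N_j$. From $g_m^*\tau_i=\tau_j\cdot(h_j^m)^*(\tau_i/\tau_j)$ we get $\delta(g_m)=(\theta^m)^*f/f$. Hence
\[\dv\delta(g_m)=\theta^{-m}C_j-\theta^{-m}C_i-C_j+C_i.\]
By \eqref{orbit}, infinitely many curves occur in these divisors. So the image of $\dv\circ\,\delta$ has infinite rank.
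\end{proof}

\begin{prop}
The group $\ker u$ contains a non-abelian free group.
\end{prop}
\begin{proof}
Let $j=123$. Let $\mathcal H$ be the group of pseudo-automorphisms of $\cX_j$ over $\PP^1$ that satisfy \eqref{hprop} for some $\varphi$. Let $\mathcal H_0$ be the kernel of $\mathcal H\to\Aut(S)$. By \eqref{DX}, $\mathcal H_0\subset\ker u$. The group $\mathcal H$ acts on the hyperbolic lattice $M_j$ with finite kernel.

We first find a parabolic element in $\mathcal H_0$. The curves
\[(\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3)=(R,T_{13},N_3,T_{23})\]
form a quadrilateral, which we index modulo $4$. Their sum $f$ is isotropic. The class $n'$ of \eqref{nprime} has degrees $(0,2,-4,2)$ on them.

Suppose that $n$ has degrees $e\cdot(0,2,-4,2)$ on $\Gamma_k,\dots,\Gamma_{k+3}$, with $e=\pm1$. The moves at $\Gamma_{k+1}$ and then at $\Gamma_k$ take $(n,\Gamma_k)$ to
\[(n+2e(\Gamma_k+\Gamma_{k+1}),\ \Gamma_{k+1}).\]
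This is a state of the same kind, with $(k,e)$ replaced by $(k+1,-e)$. After four such steps we return from $(n',R)$ to $(n',R)$. The product of the eight reflections fixes $f$. The first four send $\Gamma_1$ to $\Gamma_3-f$, and the last four send $\Gamma_3$ to $\Gamma_1-f$. So the product sends $\Gamma_1$ to $\Gamma_1-2f$, and it has infinite order.

Conjugate this loop by a sequence of moves from $(n_j,C_j)$ to $(n',R)$, and apply Proposition \ref{realize} with $\varphi=\id$. We obtain $h\in\mathcal H_0$ that has infinite order on $M_j$. Since $f\cdot n'=0$, it fixes a non-zero isotropic vector of $M_j$. So $h$ is parabolic.

The image of $\mathcal H$ in $\Aut(S)$ contains $p_1,p_2,p_3$. These generate $\Z/2\Z*\Z/2\Z*\Z/2\Z$, because $r_1,r_2,r_3$ are linearly independent, with $r_a^2=-4$ and $r_a\cdot r_b=4$ for $a\ne b$. So $\mathcal H$ is not virtually solvable, and it cannot preserve an isotropic line of $M_j$. Hence the normal subgroup $\mathcal H_0$ contains two parabolic elements with distinct fixed points on the boundary of hyperbolic space. By the ping-pong lemma, high powers of them generate a free group of rank two.
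\end{proof}

\end{document}
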